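\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newcommand{\newword}[1]{{\bf\emph{#1}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathop{\mathbb E}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rad}{\mathcal R}
\newcommand{\fS}{\mathfrak S}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[Local randomness of band bricks]{The local randomness of band bricks and perfectly clustering words}
\author{Claude}
\date{Autonomous unpublished manuscript}

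\begin{document}

\begin{abstract}
We show that the $g$-vectors of band bricks over the gentle algebra $\Lambda_n$ look locally like a random set. Among the vectors which pass two congruence tests, nearby vectors are bricks independently of one another, with a probability which is less than $1$ exactly when $n\geq5$. This follows from an analogue of Chowla's conjecture, of every order, which we prove for the number of cycles of a discrete interval exchange with an arbitrary irreducible permutation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Christoffel words are indexed by pairs of coprime integers. Perfectly clustering words extend them to larger alphabets, and Dequ\^ene, Lapointe, Palu, Plamondon, Reutenauer and Thomas \cite{D} identified these words with certain bricks over a gentle algebra $\Lambda_n$. They found all the $g$-vectors of band semibricks, and asked which of them belong to a single band brick. For $n\leq4$ the answer is a coprimality condition. For larger $n$, a Euclidean algorithm settles any given vector, but says little about the set of all band bricks.

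In this article we determine the local statistics of this set for every $n$. It behaves as though it had been chosen by tossing a coin at each point of an explicit sieve.

\subsection{Band bricks and admissible vectors}

Let $n\geq3$. The algebra $\Lambda_n$ has vertices $1,\dots,n$, arrows $\alpha_i,\beta_i\colon i+1\to i$, and relations $\beta_i\alpha_{i+1}=\alpha_i\beta_{i+1}=0$. A \newword{band brick} is a band module whose endomorphisms are scalars, and a \newword{band semibrick} is a direct sum of band bricks with no morphisms between distinct summands. Put
\[
V=\{x\in\Z^n: x_1+\dots+x_n=0\},\qquad
\cD=\{x\in V\otimes\R: x_1+\dots+x_k<0\text{ for }k<n\}.
\]
By \cite[Section 4]{D}, the $g$-vectors of band semibricks are the points of $V$ in the closure of $\cD$, and the $g$-vector $x$ determines the number $\nu(x)$ of summands. We write $\cB=\{x:\nu(x)=1\}$ for the set of band brick $g$-vectors.

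On $V$, the Euler form is $\sum_{i<j}(x_iy_j-x_jy_i)$. Its radical $\Rad$ is zero for $n$ odd, and is generated by $(1,-1,\dots,1,-1)$ for $n$ even.

\begin{definition}
A vector $x\in V$ is \newword{admissible at $2$} if it has exactly two odd entries. It is \newword{admissible at an odd prime $p$} if $p$ does not divide all the sums $x_i+x_{i+1}$. The set of vectors which are admissible at every prime is denoted by $\cA$.
\end{definition}

We will see that $\cB\subseteq\cA$. For $h_1,\dots,h_k\in V$, let
\[
\fS(h_1,\dots,h_k)=\prod_p\frac{\#\{z\in V/pV:\text{ every }z+h_i\text{ is admissible at }p\}}{p^{n-1}}.
\]
This product is positive unless one of its factors vanishes.

\subsection{The main result}

A \newword{region} is a bounded Jordan measurable set of positive volume.

\begin{thm}[see Section \ref{sec:bricks}]\label{main}
For each $n\geq3$ there is a number $\kappa_n\in(0,1]$ with the following property. Let $h_1,\dots,h_k\in V$ be distinct modulo $\Rad$, let $I\subseteq\{1,\dots,k\}$, and let $U\subseteq\cD$ be a region. Consider the proportion of $x\in V\cap NU$ such that all the $x+h_i$ are admissible, and $x+h_i\in\cB$ exactly for $i\in I$. As $N\to\infty$, it tends to
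\[
\kappa_n^{|I|}\,(1-\kappa_n)^{k-|I|}\;\fS(h_1,\dots,h_k).
\]
Moreover, $\kappa_n=1$ if $n\leq4$, and $\kappa_n<1$ if $n\geq5$.
\end{thm}

The condition on $\Rad$ is vacuous for odd $n$. It cannot be dropped in general, since the criterion of \cite{D} for $n=4$ is constant along $\Rad$.

\subsection{Consequences for $\Lambda_n$-modules}

For $n\geq5$, the theorem says that every pattern of bricks and non-bricks occurs, with positive frequency, on every set of shifts distinct modulo $\Rad$ which the sieve allows. It also rules out any simple description of $\cB$, even an approximate one.

Call $X\subseteq V$ \newword{deterministic} if there is $h\in V\setminus\Rad$ such that, for every $\eps>0$, the following holds for arbitrarily large $H$: outside a set of $x$ of upper density at most $\eps$, the word $1_X(x+h)\cdots1_X(x+Hh)$ takes at most $e^{\eps H}$ values. Every Boolean combination of congruences, polynomial inequalities and conditions $\gcd(P_1(x),\dots,P_r(x))=c$ is deterministic. Indeed, by the sieve of Ekedahl and Poonen \cite{Po}, such a set is approximated in density by sets which are periodic on each of finitely many cones.

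\begin{corollary}[see Section \ref{sec:bricks}]\label{sarnak}
Let $n\geq5$, let $X$ be deterministic, and let $U\subseteq\cD$ be a region. The mean of $(1_\cB-\kappa_n1_\cA)1_X$ on $V\cap NU$ tends to $0$. In particular, $X$ and $\cB$ disagree on a proportion at least $\min(\kappa_n,1-\kappa_n)\,\fS(0)-o(1)$ of $V\cap NU$.
\end{corollary}

\subsection{Consequences for words}

A vector $a\in\Z_{>0}^{n-1}$ counts the letters of a perfectly clustering word if and only if $(-\sum a_i,a_1,\dots,a_{n-1})\in\cB$ \cite[Section 5]{D}. So Theorem \ref{main} also describes the letter counts of these words. Independence holds for the other clustering words as well, which are the codings of cyclic discrete interval exchanges \cite{FZ}. Below, $\omega$ is the intersection form of the permutation (Section \ref{ssec:rauzy}), and $\widehat\Z^d$ carries its Haar probability measure.

\begin{thm}[see Theorem \ref{chowla}]\label{iet}
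Let $\pi$ be an irreducible permutation of $d\geq2$ letters, and let $\nu_\pi(a)$ be the number of cycles of the discrete interval exchange with permutation $\pi$ and lengths $a$. There are measurable functions $\rho_j\colon\widehat\Z^d\to[0,1]$ with the following property. If $h_1,\dots,h_k\in\Z^d$ are distinct modulo $\ker\omega$ and $U\subseteq\R_{>0}^d$ is a region, then the proportion of $a\in\Z^d\cap NU$ with $\nu_\pi(a+h_i)=j_i$ for all $i$ tends to
\[
\int_{\widehat\Z^d}\rho_{j_1}(z+h_1)\cdots\rho_{j_k}(z+h_k)\,dz .
\]
\end{thm}

\subsection{Earlier work and the method of proof}

The gcd formula for three intervals appears in \cite{PR,CGM} and is extended to all of $\Lambda_4$ in \cite{D}. Recursions for more intervals are given in \cite{Pa,KL,L}. Karnauhova and Liebscher \cite{KL} proved that, from four intervals on, the number of cycles is not the gcd of two homogeneous polynomials.

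The case $k=1$ of our theorems is a counting statement of the type introduced by Mirzakhani \cite{Mi}. Delecroix, Goujard, Zograf and Zorich \cite{DGZZ} obtained such densities for interval exchanges and expressed them by Masur--Veech volumes. We give a direct proof of the version we need, which includes congruence conditions. For two intervals, the correlations are those of coprime pairs; see \cite{Ma}. As far as we know, no correlation with $k\geq2$ was known in genus at least two.

Our proof borrows its outline from multiplicative number theory, with Rauzy induction in the place of multiplication by primes. We first show that an invariant of the induction is orthogonal to nilsequences, apart from a periodic part. This step is modelled on the criterion of Daboussi, K\'atai and Bourgain--Sarnak--Ziegler \cite{BSZ}, and the inverse theorem of Green, Tao and Ziegler turns it into Gowers uniformity. We then run the induction halfway, from size $N$ down to size $\sqrt N$. This turns one fixed shift into a positive proportion of all shifts of size $\sqrt N$, and averages over such a family are controlled by Gowers norms. Trading a fixed shift for an average is also the starting point of Tao's work on Chowla's conjecture \cite{T}. The deduction of Corollary \ref{sarnak} is Sarnak's argument \cite{S}. We obtain no rate of convergence.

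\section{Band semibricks and interval exchanges}

\subsection{The Dyck path model}

We recall how $\nu(x)$ is computed in \cite[Sections 4 and 5]{D}. Form the Dyck path whose $i$-th block consists of $|x_i|$ steps, going up if $x_i<0$ and down if $x_i>0$. Join each step to its matching step, and also to its mirror image in its own block, unless it is its own mirror image. The components of this graph are cycles and paths. The multislalom of $x$ consists of two copies of the matching, glued along the mirror reflections. Each cycle lifts to two of its curves, and each path to one. Hence
\[
\nu(x)=2\,\#\{\text{cycles}\}+\#\{\text{paths}\}.
\]
This is the meander formula of Dergachev and Kirillov \cite{DK}.

Put $d=n-1$ and identify $V$ with $\Z^d$ through $a\mapsto(-\sum a_i,a_1,\dots,a_d)$. The positive orthant becomes a subcone $\cD^+$ of $\cD$. On it, $\nu(a)$ is the number of cycles of the \newword{symmetric exchange}, which cuts $\{1,\dots,\sum a_i\}$ into intervals of lengths $a_1,\dots,a_d$ and translates the $j$-th one by
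\[
\delta_j(a)=\sum_{i>j}a_i-\sum_{i<j}a_i .
\]

\subsection{Removing a peak}

Let $\sigma_i$ be the automorphism of $V$ replacing $(x_i,x_{i+1})$ by $(-x_{i+1},x_i+2x_{i+1})$. It preserves the Euler form and permutes the parities of the entries. The sums $x_j+x_{j+1}$ are the pairings of $x$ with a basis of $V$, so $\sigma_i$ preserves $\cA$. The next lemma is a form of the reductions in \cite{Pa,KL}.

\begin{lemma}\label{peak}
Suppose that $(x_i,x_{i+1})=(-p,q)$, with $p,q>0$ and $D=|p-q|>0$. Let $r$ be the remainder of $\min(p,q)$ modulo $D$. Replace this pair by $(-r,r-D)$ if $p>q$, and by $(D-r,r)$ if $p<q$. This applies a power of $\sigma_i$ to $x$ and does not change $\nu$.
\end{lemma}

\begin{proof}
By symmetry, assume $p>q$. The replacement is $\sigma_i^{\lfloor q/D\rfloor+1}$. Number the up-steps of the peak $1,\dots,p$, and identify each down-step of the peak with its matching up-step. The two reflections become $y\mapsto p+1-y$ on $[1,p]$ and $y\mapsto p+D+1-y$ on $[D+1,p]$. Their composite is the translation by $D$. So every component of this part of the graph meets $[1,D]$, and it joins $y,y'\in[1,D]$ exactly when $y+y'\equiv p+1\pmod D$. If $y=y'$, it is a path ending at a fixed point. Since $p\equiv r\pmod D$, two blocks of up-steps of sizes $r$ and $D-r$ make the same connections. The rest of the graph is unchanged.
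\end{proof}

\begin{corollary}\label{BinA}
We have $\cB\subseteq\cA$.
\end{corollary}

\begin{proof}
Zero entries can be moved to the end by the $\sigma_i$. A vector of $\cB$ other than $(-1,1,0,\dots,0)$ then has a peak with $p\neq q$, and Lemma \ref{peak} lowers $\sum|x_j|$. So we eventually reach $(-1,1,0,\dots,0)$, which is admissible.
\end{proof}

\begin{lemma}\label{reduce}
Almost every $x\in\cD$ lies in an open cone $W\subseteq\cD$ for which there is a product $B$ of the $\sigma_i^{\pm1}$ with $BW\subseteq\cD^+$ and $\nu\circ B=\nu$ on $V\cap W$.
\end{lemma}

\begin{proof}
Suppose that the only rational relation among the entries of $x$ is their sum. As long as $x$ has at least two peaks, apply the replacement of Lemma \ref{peak} to the leftmost one. We stay in $\cD$, and never touch the last entry. Each step lowers $\sum|x_j|$ by $2\min(p,q)$, so these minima are summable.

Suppose that this goes on forever. Let $J$ be a maximal interval of at least two positions whose consecutive pairs are all used infinitely often. The sum of the entries in $J$ is eventually constant, and it is nonzero because $n\notin J$. Call its absolute value $n\delta$, and wait until the remaining minima add up to less than $\delta/4$. Some entry in $J$ has size at least $\delta$. Whenever this entry is used, it keeps its sign, loses twice the size of its partner, and moves one place: to the right if it is negative, and to the left if it is positive. Its size never falls below $\delta/2$. So it moves infinitely often in one direction, which is absurd.

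We therefore reach a vector with a single peak. Lemma \ref{peak}, read backwards, replaces a pair $(-r,-r')$ of negative entries by $(-2r-r',r)$. Doing this from right to left brings us into $\cD^+$. Only finitely many strict linear inequalities were used, and they define $W$.
\end{proof}

\subsection{Twists and admissible vectors}

Define transvections of $\Z^d$ by $T_ja=a+\delta_j(a)e_j$. They preserve the Euler form. Modulo $2$, the map $T_j$ exchanges $a_j$ with $\sum a_i$. Hence it preserves $\cA$.

\begin{lemma}\label{twist}
If $a\in\Z_{\geq0}^d$, then $\nu(a+|\delta_j(a)|e_j)=\nu(a)$.
\end{lemma}

\begin{proof}
By symmetry, assume $\delta=\delta_j(a)>0$. In the exchange with lengths $a+\delta e_j$, let $J$ consist of the first $\delta$ points of the $j$-th interval. It is mapped onto the disjoint set $J+\delta$. The first return map to the complement of $J$, once the gap is closed, is the exchange with lengths $a$.
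\end{proof}

Let $\widehat\cA\subseteq\widehat\Z^d$ be the closed set of vectors admissible at every prime. It has measure $\fS(0)>0$.

\begin{lemma}\label{transitive}
The closure in $\mathrm{GL}_d(\widehat\Z)$ of the group $\langle T_1,\dots,T_d\rangle$ is transitive on $\widehat\cA$.
\end{lemma}

\begin{proof}
The vectors $e_j$ have mutual pairings $\pm1$, so they lie in one orbit $\Delta$, and $(\Z^d,\Delta)$ is a vanishing lattice. By a theorem of Janssen \cite[Theorem 2.9]{J}, which extends work of A'Campo, a vector lies in $\Delta$ if it pairs to $1$ with some vector and is congruent modulo $2$ to an element of $\Delta$. As $\Delta$ contains $e_i$ and $T_je_i=e_i\pm e_j$, we get $\cA=\Delta$.

The sums $x_i+x_{i+1}$ are all divisible by a prime $p$ exactly when $x\in pV+\Rad$. The lattice $V/\Rad$ has rank at least two, so its primitive vectors modulo $m$ lift to primitive vectors. Hence $\cA$ is dense in $\widehat\cA$.
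\end{proof}

\section{Rauzy induction}

In this section and the next two, $\pi$ is any irreducible permutation of $d\geq2$ letters. Implied constants may depend on $\pi$. We write $\E$ for an average, and $\E_{a\in NU}$ for the average over the lattice points of $NU$.

\subsection{Definitions and known results}\label{ssec:rauzy}

We refer to \cite{Y,AGY} for this subsection. View $\pi$ as two orderings of the letters, a top row and a bottom row, and put $C=\R_{>0}^d$. A step of \newword{Rauzy induction} compares the lengths of the last letters of the two rows. It subtracts the smaller from the larger, and moves the shorter letter, in the row which it ends, to just after the longer one. The step is of top or bottom type according to the row which the longer letter ends. The permutations reached from $\pi$ form a strongly connected diagram, with one incoming and one outgoing arrow of each type at each vertex.

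A path in this diagram has a nonnegative unimodular matrix $M$, which expresses the old lengths in terms of the new ones. The length vectors whose induction starts along the path form the cone $MC$. A \newword{loop} is a path from $\pi$ to $\pi$, and we identify it with its matrix. The empty loop $I$ is allowed.

\begin{definition}
A bounded function $f\colon\Z_{>0}^d\to\R$ is \newword{invariant} if $f(Ma)=f(a)$ for every loop $M$ and every $a\in\Z_{>0}^d$. We extend $f$ by zero to $\Z^d$.
\end{definition}

Each step is a first return map to a set which meets every orbit. So every bounded function of $\nu_\pi$ is invariant.

The \newword{intersection form} $\omega$ is the alternating form with $\omega(e_\alpha,e_\beta)=1$ if $\alpha$ precedes $\beta$ in the top row and follows it in the bottom row, and $\omega(e_\alpha,e_\beta)=0$ if the two rows order them alike. Loops preserve $\omega$. For the symmetric exchange, $\omega$ is the Euler form.

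Let $e$ be the basis vector of the last letter of the top row, and put $\ell=\omega(\,\cdot\,,e)$. This is a nonzero, nonnegative row vector. Repeating top steps until we return to $\pi$ gives a loop $T$, with
\[
T^sx=x+s\,\ell(x)\,e\qquad(s\in\Z).
\]

For a permutation $\pi'$, let $\Theta_{\pi'}$ be the cone of $\tau\in\R^d$ whose proper partial sums are positive along the top row and negative along the bottom row. For a path from $\pi$ to $\pi'$ we have $M^{-1}\Theta_\pi\subseteq\Theta_{\pi'}$. There are loops with positive matrix whose inverse maps $\overline{\Theta}_\pi\setminus\{0\}$ into $\Theta_\pi$ \cite[Section 4]{AGY}. Fix such a loop $P$ which begins with a bottom step. Then the cones $T^sPC$, for $s\geq0$, are disjoint. Since $-e\in\overline\Theta_\pi$, we may put
\[
q_*=\ell P>0,\qquad \tau=-P^{-1}e\in\Theta_\pi .
\]

A \newword{weight} is a positive row vector $q$. We write $\|q\|$ for its largest entry, and call $q$ \newword{$K$-balanced} if all its entries are at least $\|q\|/K$. One step at most doubles $\|qM\|$. Put
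\[
\Delta(q)=\{\lambda\in C:q\lambda\leq1\},\qquad
v(q)=\operatorname{vol}\Delta(q)=\frac1{d!\prod q_i},\qquad
S(q)=\Delta(q)\cap\Z^d .
\]
Then $\Delta(q)\cap MC=M\Delta(qM)$ and $|S(q)|=v(q)(1+O(\|q\|))$. Translating $S(q)$ by $h$ changes a proportion $O(|h|\,\|q\|)$ of it. Multiplying the entries of $q$ by factors $1+O(\eta)$ changes a proportion $O(\eta+\|q\|)$.

The one dynamical input is Kerckhoff's estimate \cite{K}, in the form given in \cite[Section 5]{AGY}.

\begin{thm}[Kerckhoff]\label{kerckhoff}
There is a constant $C_0$ with the following property. Start at any vertex of the diagram, with any weight $q$, and choose $\lambda$ uniformly in $\Delta(q)$. With probability at least $1/C_0$, the induction of $\lambda$ begins with a path $M$ such that $qM$ is $C_0$-balanced and $\|qM\|\leq C_0\|q\|$.
\end{thm}

\subsection{Stopping the induction}

\begin{lemma}\label{stop}
There is a constant $C_1$ with the following property. Let $\cW$ be a nonempty finite set of loops with disjoint cones, and let $\eps>0$. There is $K=K(\cW,\eps)$ such that, for every weight $q$ and every $R\geq\|q\|$, there is a finite set $\cM$ of loops satisfying:
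\begin{enumerate}
\item for $M\in\cM$, the weight $qM$ is $C_1$-balanced and $R\leq\|qM\|\leq KR$;
\item the cones $MWC$, for $M\in\cM$ and $W\in\cW$, are disjoint;
\item $\sum_{M,W}v(qMW)\geq(1-\eps)v(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\lambda$ uniformly in $\Delta(q)$. Given an initial path $M$, the vector $M^{-1}\lambda$ is uniform in $\Delta(qM)$. Fix a path back to $\pi$ from each vertex.

A trial runs as follows. Wait for the first $C_0$-balanced weight, giving up if the norm has grown by more than a factor $C_0$. The trial succeeds if the induction then follows the fixed path to $\pi$, and then a loop of $\cW$. By Theorem \ref{kerckhoff}, the probability of success is bounded below in terms of $\cW$. The outcome is known before the norm has grown by a factor $A=A(\cW)$.

For $j=0,1,\dots$, start a trial when the norm first reaches $(4A)^jR$. With probability at least $1-\eps$, one of boundedly many trials succeeds. Let $\cM$ consist of the loops traversed up to the start of the element of $\cW$ in the first such success. If $M\in\cM$, then every continuation $MW$ is a first success. This gives (2) and (3), and (1) holds by construction.
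\end{proof}

In particular, for any function $F$ bounded by $1$,
\begin{equation}\label{decomp}
\E_{a\in S(q)}F(a)=\sum_{M,W}\frac{v(qMW)}{v(q)}\E_{b\in S(qMW)}F(MWb)+O\Big(\eps+\max_{M,W}\|qMW\|\Big).
\end{equation}

The lemma also shows that the positive loop $P$ occurs infinitely often in the induction of almost every $\lambda$. So the cones of $\lambda$ shrink to its ray. We will use two consequences.
\begin{enumerate}
\item[(a)] The indicator function of a region in $C$ is approximated in $L^1$ by finite linear combinations of indicator functions of simplices $M\Delta(q)$, with $M$ a loop.
\item[(b)] Let $Y$ be a finite union of proper subspaces. For fixed $q$ and large $R$, the $M\in\cM$ whose closed cone meets $Y\setminus\{0\}$ contribute an arbitrarily small amount to (3).
\end{enumerate}

\begin{lemma}\label{orbit}
For $a_0\in\Z_{>0}^d$, the vectors $Ma_0$, with $M$ a loop, make up a proportion of $S(q)$ which is bounded away from $0$ as $\|q\|\to0$.
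\end{lemma}

\begin{proof}
Use Lemma \ref{stop} with $\cW=\{I\}$, $\eps=1/2$ and $R=1/(K|a_0|_1)$. The points $Ma_0$, for $M\in\cM$, are distinct and lie in $S(q)$. The volumes $v(qM)$ are bounded, so $|\cM|$ is at least a constant times $v(q)$.
\end{proof}

\subsection{Local densities}

\begin{proposition}\label{density}
For each invariant $f$ there is $\bar f\in L^\infty(\widehat\Z^d)$, invariant under all loops, such that
\[
\lim_{N\to\infty}\E_{a\in NU}f(a)\,\Phi(a/N,a)=\E_{y\in U}\int\bar f(z)\,\Phi(y,z)\,dz
\]
for every region $U\subseteq C$ and every continuous function $\Phi$ on $\overline U\times\widehat\Z^d$.
\end{proposition}

\begin{proof}
Let $\phi$ be a real function on $(\Z/m)^d$, and assume $|f|,|\phi|\leq1$. The loops form a group $G_m$ modulo $m$. For $B\in G_m$ put
\[
A(q,B)=\E_{a\in S(q)}f(a)\phi(Ba),\qquad L=\limsup_{\|q\|\to0}\max_BA(q,B).
\]
We claim that $A(q,B)\to L$ for every $B$ as $\|q\|\to0$.

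By \eqref{decomp} and the invariance of $f$, the quantity $A(q,B)$ is close to an average of values $A(qMW,BMW)$. Taking $\cW=\{I\}$, we find $B$ and $C_1$-balanced weights $q_j\to0$ with $A(q_j,B)\to L$. We may assume that $q_j/\|q_j\|\to q_0$.

Fix a loop $W$. The cone $WC$ contains a proportion of $\Delta(q_j)$ which is bounded below. Apply \eqref{decomp} with $\cW=\{I\}$ and $R=2\|q_jW\|$. Each cone $MC$ is contained in $WC$ or disjoint from it, and the terms of the second kind have $A(q_jM,BM)\leq L+o(1)$. As $\eps$ is arbitrary, it follows that
\begin{equation}\label{max}
A(q_jW,BW)\to L .
\end{equation}

Now take $W=MT^{ms}P$, with $M$ in a finite set of loops representing $G_m$. The class of $BW$ does not depend on $s$ and runs through $G_m$, while
\[
q_0W=q_0MP+ms\,(q_0Me)\,q_* .
\]
So every large multiple $rq_*$ agrees with such a weight up to factors $1+O_m(1/r)$, for each choice of $M$. Given $\eps>0$, we get from \eqref{max} a number $r_0$ such that, for any $K'$ and all large enough $j$,
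\begin{equation}\label{range}
A(r\|q_j\|q_*,B')\geq L-\eps\qquad\text{for all }r\in[r_0,K'r_0]\text{ and }B'\in G_m .
\end{equation}

Choose $H$ so large that, for each $C_1$-balanced $q'$, the weight $q'T^HP$ agrees with $H(q'e)q_*$ up to factors in $[1,1+\eps]$. Let $K=K(\{T^HP\},\eps)$ and $K'=C_1K$, and take $j$ large. Apply \eqref{decomp} with $\cW=\{T^HP\}$ and $R=C_1r_0\|q_j\|/H$. Up to an error $O(\eps)$, all the terms are covered by \eqref{range}. Hence $A(q,B')\geq L-O(\eps)$ for all $B'$ whenever $\|q\|\leq R$. This proves the claim.

The limit is linear in $\phi$, unchanged under $\phi\mapsto\phi\circ M$, and bounded by $\E|\phi|$. It is therefore $\int\bar f\phi$ for a function $\bar f$ invariant under loops. By invariance, the limit is the same on every simplex $M\Delta(q)$. The proposition follows from (a) and uniform approximation of $\Phi$.
\end{proof}

\subsection{Inserting a twist}

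The next lemma introduces an extra averaging variable into any average over a simplex.

\begin{lemma}\label{insert}
Let $q$ be a weight, $m,S\geq1$ integers, $\eps>0$, and $Y$ a finite union of proper subspaces. There are an interval $J$ of $S$ positive integers, a finite set $\cM$ of loops with $Me\notin Y$, a probability vector $(w_M)_{M\in\cM}$, and numbers $r_M>0$, such that
\[
\Big|\E_{a\in S(q/N)}F(a)-\sum_Mw_M\E_{s\in J}\ \E_{b\in S(r_Mq_*/N)}F(MT^{ms}Pb)\Big|\leq\eps
\]
for all large $N$ and all functions $F$ bounded by $1$.
\end{lemma}

\begin{proof}
Take $J=\{H+1,\dots,H+S\}$ with $H$ large. Apply Lemma \ref{stop} to $q$ and $\cW=\{T^{ms}P:s\in J\}$, with a small error and a large $R$. By (b), we may discard the $M$ with $Me\in Y$. As $qM$ is $C_1$-balanced, the weights $qMT^{ms}P$ agree with $r_Mq_*$ up to factors $1+O(S/H)$, where $r_M=mH(qMe)$. The same set $\cM$ serves for $q/N$. Now use \eqref{decomp}.
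\end{proof}

\section{Nilsequences and Gowers norms}

\subsection{Two known theorems}

A \newword{nilmanifold} is a quotient $G/\Gamma$ of a connected, simply connected nilpotent Lie group by a lattice. A map $g\colon\Z^d\to G$ is \newword{polynomial} of degree at most $D$ if $\log g$ is. A \newword{horizontal character} is a continuous homomorphism $\eta\colon G\to\R$ with $\eta(\Gamma)\subseteq\Z$. We write $[L]=\{1,\dots,L\}$.

\begin{thm}[Green--Tao {\cite[Theorem 8.6 and erratum]{GT}}]\label{leibman}
Fix $D$, a number $\delta>0$, and a Lipschitz function $F$ of mean zero on $G/\Gamma$. There is a finite set of nonzero horizontal characters with the following property. If $g$ is polynomial of degree at most $D$, $L$ is large and $|\E_{b\in[L]^d}F(g(b)\Gamma)|>\delta$, then for some $\eta$ in this set, $\eta\circ g$ is the sum of an integer-valued polynomial and a polynomial in $b/L$ whose coefficients are bounded independently of $g$ and $L$.
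\end{thm}

\begin{thm}[Green--Tao--Ziegler \cite{GTZ}]\label{inverse}
For $s\geq2$ and $\delta>0$, there are $c>0$, $D$ and finitely many nilmanifolds with the following property. If $f\colon[N]\to[-1,1]$ has Gowers norm $\|f\|_{U^s[N]}\geq\delta$, then $|\E_{x\in[N]}f(x)F(g(x)\Gamma)|\geq c$ for one of these nilmanifolds, a polynomial $g$ of degree at most $D$, and a $(1/c)$-Lipschitz function $F$ bounded by $1$.
\end{thm}

\subsection{Invariant functions and nilsequences}

\begin{proposition}\label{nil}
Let $f$ be invariant and $U\subseteq C$ a region. Let $g_N\colon\Z^d\to G$ be polynomial of bounded degree, and let $F_N$ be uniformly Lipschitz functions on $G/\Gamma$, bounded by $1$. Then
\[
\limsup_{N\to\infty}\Big|\E_{a\in NU}f(a)F_N(g_N(a)\Gamma)\Big|\leq\|\bar f\|_{L^1}.
\]
\end{proposition}

\begin{proof}
We bound the limit along an arbitrary nonprincipal ultrafilter. All assertions about sequences are understood along it, and we drop the index $N$. Assume $|f|\leq1$. By compactness, we may take $F_N$ to be a fixed function.

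Call a sequence of real polynomials of bounded degree \newword{smooth} if they are polynomials in $a/N$ with bounded coefficients. Call it \newword{rational} if the coefficients are rational with bounded denominators, and \newword{major} if it is the sum of a smooth and a rational sequence.

\smallskip
\emph{Step 1: factorization.} We follow \cite{GT}. Suppose that $\eta\circ g$ is major for a nonzero horizontal character $\eta$, say $\eta\circ g=Q_1+Q_2$ with $Q_1$ smooth and $Q_2$ rational. Take a rational element $X$ of the Lie algebra with $\eta(\exp X)=1$. Then $g=\exp(Q_1X)\,g_1\exp(Q_2X)$, where $g_1$ is polynomial with values in the rational subgroup $\ker\eta$. Repeating this at most $\dim G$ times gives
\[
g=\theta\,g'\,\gamma .
\]
Here $\log\theta$ is smooth and $\log\gamma$ is rational. The polynomial $g'$ takes values in a connected rational subgroup $G'$, and $\eta\circ g'$ is not major for any nonzero horizontal character $\eta$ of $G'$.

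The map $a\mapsto\gamma(a)\Gamma$ has a bounded period $m$ and takes values in a fixed finite set of rational points. The stabilizer $\Gamma'$ in $G'$ of all these points is a lattice in $G'$. Therefore
\[
F_N(g(a)\Gamma)=\Psi\big(a/N,\ a\bmod m,\ g'(a)\Gamma'\big)+o(1)
\]
uniformly on $NU$, for a continuous function $\Psi$ bounded by $1$.

The mean of $\Psi$ over $G'/\Gamma'$ contributes at most $\|\bar f\|_{L^1}$, by Proposition \ref{density}. What remains is uniformly approximated by finite sums of products $\alpha(a/N)\beta(a)F(g'(a)\Gamma')$, with $\alpha$ continuous, $\beta$ periodic modulo $m$, and $F$ Lipschitz of mean zero. We approximate $\alpha1_U$ using (a), and pull back each simplex $M\Delta(q)$ by $M$. This preserves the properties of $f$, $\beta$ and $g'$. So it suffices to prove that
\begin{equation}\label{goal}
\E_{a\in S(q/N)}f(a)\beta(a)F(g'(a)\Gamma')\to0,
\end{equation}
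where we may assume $|\beta|,|F|\leq1$.

\smallskip
\emph{Step 2: the directions to avoid.} Let $D$ bound the degree of $g'$, and fix $\delta>0$. Theorem \ref{leibman}, applied to $F\otimes\overline F$ on $(G'/\Gamma')^2$, gives a finite set $\mathcal E$ of nonzero pairs $(\eta,\eta')$ of horizontal characters.

Being major is a condition on each coefficient separately. So sequences of polynomials of degree at most $D$, modulo major ones, form a space $\bigoplus_{j=1}^DH_j\otimes_\Q W_j$. Here $H_j$ is the space of rational homogeneous polynomials of degree $j$, and $W_j$ is a $\Q$-vector space. If $\eta\neq0$, the class of $\eta\circ g'$ is nonzero. We choose $j$ and a linear form on $W_j$ sending this class to a nonzero polynomial $p_\eta\in H_j$. This operation commutes with rational linear substitutions.

The vectors $u$ with $\partial_up_\eta=0$ form a proper subspace. Let $Y$ be the union of these subspaces over the nonzero characters occurring in $\mathcal E$.

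\smallskip
\emph{Step 3: averaging over the twist.} Apply Lemma \ref{insert} with this $Y$, the period $m$, the error $\delta$, and a large $S$. Fix $M\in\cM$ and put $A_s=MT^{ms}P$. Neither $f(A_sb)$ nor $\beta(A_sb)$ depends on $s$. The set $S(r_Mq_*/N)$ occupies a proportion of a cube $[L]^d$, with $L\asymp N$, which is bounded below in terms of $q_*$ alone. By the Cauchy--Schwarz inequality, the square of the term indexed by $M$ is at most a constant times
\begin{equation}\label{pairs}
\E_{s,s'\in J}\Big|\E_{b\in[L]^d}F(g'(A_sb)\Gamma')\,\overline{F(g'(A_{s'}b)\Gamma')}\Big| .
\end{equation}

If the inner average exceeds $\delta$, then $\eta\circ g'\circ A_s+\eta'\circ g'\circ A_{s'}$ is major for some $(\eta,\eta')\in\mathcal E$. Suppose $\eta\neq0$, and fix $s'$. All the $s$ for which this happens give the same polynomial $p_\eta\circ A_s$. But
\[
s\longmapsto p_\eta\big(Mx+ms\,\ell(x)\,Me\big)
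\]
is a polynomial in $s$ of degree at most $D$, with coefficients polynomial in $x$. It is not constant, since $Me\notin Y$. So there are at most $D$ such $s$. The case $\eta'\neq0$ is symmetric.

Hence \eqref{pairs} is at most $\delta+D|\mathcal E|/S$. Letting $S\to\infty$ and then $\delta\to0$ proves \eqref{goal}.
\end{proof}

For a real function $f$ on $\Z^d$, define its Gowers norm on a cube by
\[
\|f\|_{s,L}^{2^s}=L^{-d(s+1)}\sum_{x,y_1,\dots,y_s\in\Z^d}\ \prod_{\iota\in\{0,1\}^s}(f1_{[L]^d})\Big(x+\sum_j\iota_jy_j\Big).
\]

\begin{corollary}\label{gowers}
For $s\geq2$ and $\delta>0$ there is $c>0$ such that every invariant $f$ with $|f|\leq1$ and $\|\bar f\|_{L^1}<c$ satisfies $\limsup_{L\to\infty}\|f\|_{s,L}\leq\delta$.
\end{corollary}

\begin{proof}
The linear map $x\mapsto\sum x_i(2L)^{i-1}$ is a Freiman isomorphism from $[L]^d$ onto a subset of $[(2L)^d]$. If $\|f\|_{s,L}>\delta$, then the transported function has $U^s$ norm at least a constant times $\delta$. By Theorem \ref{inverse}, $f$ correlates on $[L]^d$ with a function of the kind considered in Proposition \ref{nil}, by an amount bounded below in terms of $s$ and $\delta$. Take $c$ smaller than this amount.
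\end{proof}

\section{Independence}

\subsection{Spreading a shift}

The next lemma is what turns one shift into many. It rests on the invertibility of the induction on suspension data, due to Veech.

\begin{lemma}\label{spread}
The map $M\mapsto M^{-1}\tau$ is injective on loops, and $\|M^{-1}\tau\|_\infty\leq2\|q_*M\|$.
\end{lemma}

\begin{proof}
Put $u=M^{-1}\tau\in\Theta_\pi$. As $M$ and $P$ preserve $\omega$, the row vector $-\omega(\,\cdot\,,u)$ equals $\ell PM=q_*M$. Its entry at a letter is the top partial sum of $u$ minus the bottom partial sum, both taken up to this letter. (Including the letter in both sums makes no difference.) The signs defining $\Theta_\pi$ show that every proper partial sum is at most $\|q_*M\|$ in absolute value. Using the last letter of each row, so is the total sum. This gives the bound.

Follow $\tau$ along a path. After a top step, the sum of its entries is a proper bottom partial sum of the previous vector, so it is negative. After a bottom step it is positive. Thus the current permutation and vector determine the previous ones. If two loops give the same $u$, then one is $M_0$ followed by the other, where $M_0$ is a loop fixing $\tau$. It follows that $q_*M_0=q_*$, and so $M_0$ is empty.
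\end{proof}

\subsection{Correlations}

\begin{proposition}\label{key}
Let $k\geq2$, let $h_1,\dots,h_k$ be distinct modulo $\ker\omega$, let $q$ be a weight, and let $\eps>0$. There is $c>0$ such that, for all invariant $f_1,\dots,f_k$ bounded by $1$ with $\|\bar f_1\|_{L^1}<c$,
\[
\limsup_{N\to\infty}\Big|\E_{a\in S(q/N)}\prod_if_i(a+h_i)\Big|=O_k\big(\eps^{1/2^{k-1}}\big).
\]
\end{proposition}

\begin{proof}
Assume $\eps<1$. Let $K=K(\{I\},\eps)\geq1$ be given by Lemma \ref{stop}, and choose integers $S_1\geq K^d/\eps$ and $S\geq S_1/\eps$. Apply Lemma \ref{insert} with these $S$ and $\eps$, with $m=1$, and with $Y$ the union of the hyperplanes $\omega(h_i-h_j,\,\cdot\,)=0$. There are finitely many terms, so we may treat one $M\in\cM$ at a time. Put $t=r_M/N$, and $c_i=\omega(h_i,Me)=\ell(M^{-1}h_i)$. The integers $c_i$ are distinct.

\smallskip
\emph{Step 1: reduction to one function.} Put $h_i'=P^{-1}M^{-1}h_i$. For all but a proportion $o(1)$ of $b\in S(tq_*)$, invariance gives
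\[
f_i(MT^sPb+h_i)=f_i(b+h_i'+sc_i\tau)\qquad(s\in J).
\]
Replace $s$ by $s+s_2+\dots+s_k$, and $b$ by $b-\sum_{j\geq2}c_js_j\tau$, and average over $s_2,\dots,s_k\in[S_1]$. This changes our term by $O_k(\eps)+o(1)$. For $i\geq2$, the $i$-th factor no longer depends on $s_i$.

Apply the Cauchy--Schwarz inequality once for each $s_i$, and translate $b$ again. Up to the errors above, our term is at most $\big(\E_{b\in S(tq_*)}\square(b,\tau)\big)^{1/2^{k-1}}$, where
\[
\square(y,u)=\E_{s_j^0,s_j^1\in[S_1]}\ \prod_{\iota\in\{0,1\}^{\{2,\dots,k\}}}f_1(y+n_\iota u),\qquad
n_\iota=\sum_{j=2}^k(c_1-c_j)s_j^{\iota_j}.
\]
This is an average of squares, so $\square\geq0$. Let $n_0\geq1$ be a bound for all the $|n_\iota|$.

\smallskip
\emph{Step 2: running the induction halfway.} Apply Lemma \ref{stop} to the weight $tq_*$, with $\cW=\{I\}$ and $R=\theta\sqrt t$. The small constant $\theta$ is chosen below. Call the resulting set of loops $\cM'$. For $M'\in\cM'$, put $u_{M'}=M'^{-1}\tau$. By Lemma \ref{spread}, these vectors are distinct, and
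\[
\|u_{M'}\|_\infty\leq\rho:=2KR/t,\qquad S(tq_*M')\subseteq[L]^d,\quad L:=\lceil C_1/R\rceil .
\]

Invariance gives $\square(M'y,\tau)=\square(y,u_{M'})$ whenever all the vectors $y+n_\iota u_{M'}$ are positive. This fails for a proportion $O(n_0\rho KR)=O(n_0K^2\theta^2)$ of the $y\in S(tq_*M')$. Fix $\theta$ so that this proportion is at most $\eps$, and so that $n_0\rho\leq L$.

We have $|S(tq_*)|\asymp t^{-d}$ and $\rho L=O(K/t)$. Since $\square\geq0$ and the $u_{M'}$ are distinct, we may extend the sum over the $u_{M'}$ to the whole box:
\begin{equation}\label{box}
\E_{b\in S(tq_*)}\square(b,\tau)\leq O(\eps)+O(K^d)\E_{y\in[L]^d}\ \E_{\|u\|_\infty\leq\rho}\square(y,u)+o(1).
\end{equation}
The implied constants do not depend on $\theta$, $S_1$ or $M$.

\smallskip
\emph{Step 3: the Gowers norm.} As the $c_1-c_j$ are nonzero, two of the $n_\iota$ coincide for a proportion $O_k(1/S_1)$ of the tuples $(s_j^0,s_j^1)$. These tuples contribute $O_k(\eps)$ to \eqref{box}. For each of the finitely many other tuples, we must bound
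\begin{equation}\label{linear}
\E_{y\in[L]^d}\ \E_{\|u\|_\infty\leq\rho}\ \prod_\iota f_1(y+n_\iota u),
\end{equation}
where the $n_\iota$ are distinct and $\rho/L$ tends to a positive constant.

We may replace $f_1$ by $f_11_{[2L]^d}$ and work in $(\Z/p)^d$, for a prime $p\in[8L,16L]$. Approximate the indicator functions of the two boxes in $L^1$ by trigonometric polynomials with boundedly many terms. Each character of $(y,u)$ can be absorbed into two of the factors, and this does not change their $U^s$ norms for $s\geq2$. The generalized von Neumann inequality \cite[Chapter 11]{TV} then shows that \eqref{linear} is as small as we please once $\|f_1\|_{s,2L}$ is small enough, where $s=2^{k-1}$.

By Corollary \ref{gowers}, we can therefore choose $c$ so that \eqref{linear} is eventually at most $\eps/K^d$ in absolute value. Then \eqref{box} is $O_k(\eps)+o(1)$.
\end{proof}

\begin{thm}\label{chowla}
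Let $f_1,\dots,f_k$ be invariant, let $h_1,\dots,h_k\in\Z^d$ be distinct modulo $\ker\omega$, and let $U\subseteq C$ be a region. Then
\[
\lim_{N\to\infty}\E_{a\in NU}\prod_{i=1}^kf_i(a+h_i)=\int_{\widehat\Z^d}\prod_{i=1}^k\bar f_i(z+h_i)\,dz .
\]
\end{thm}

\begin{proof}
The case $k=1$ is Proposition \ref{density}, so let $k\geq2$. By (a), we may assume $U=M\Delta(q)$. Pulling back by $M$ replaces $h_i$ by $M^{-1}h_i$, which changes neither the hypothesis nor the integral. So let $U=\Delta(q)$, and assume $|f_i|\leq1/2$.

Let $\phi_i$ be the conditional expectation of $\bar f_i$ given the residue modulo $m!$. It is periodic and invariant, and $\overline{f_i-\phi_i}=\bar f_i-\phi_i$ tends to $0$ in $L^1$ as $m\to\infty$. By Proposition \ref{key}, we may replace the $f_i$ by the $\phi_i$ one at a time, with an error which tends to $0$ as $m\to\infty$. For periodic functions the formula is clear.
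\end{proof}

Taking for $f_i$ the indicator function of $\nu_\pi=j_i$ proves Theorem \ref{iet}.

\section{Band bricks}\label{sec:bricks}

We return to the symmetric permutation, so that $C=\cD^+$ and $\ker\omega\cap\Z^d=\Rad$. In the next statement, $1_\cA$ and $1_\cB$ are restricted to $\Z_{>0}^d$.

\begin{proposition}\label{kappa}
The functions $1_\cA$ and $1_\cB$ are invariant, and
\[
\overline{1_\cA}=1_{\widehat\cA},\qquad\overline{1_\cB}=\kappa_n1_{\widehat\cA}
\]
for a number $\kappa_n\in(0,1]$. We have $\kappa_n<1$ if and only if $n\geq5$.
\end{proposition}

\begin{proof}
The function $f=1_\cB$ is invariant. By Lemma \ref{twist}, $T_j$ or its inverse maps an open subcone of $C$ into $C$ and preserves $\nu$ there. Apply Proposition \ref{density} to a region in this subcone and to its image. It follows that $\bar f\circ T_j=\bar f$. By Corollary \ref{BinA}, $\bar f$ vanishes off $\widehat\cA$. So Lemma \ref{transitive} gives $\bar f=\kappa_n1_{\widehat\cA}$ for some $\kappa_n\in[0,1]$.

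Starting from $e_1$ and applying Lemma \ref{twist} for $j=2,\dots,d$, we find that $(1,1,2,4,\dots,2^{d-2})\in\cB$. Hence $\kappa_n>0$, by Lemma \ref{orbit}.

Since $\bar f$ is invariant under loops, so is $\widehat\cA$, up to a null set. This set is closed, and by Lemma \ref{transitive} its nonempty relatively open subsets have positive measure. So it is exactly invariant, and $1_\cA$ is an invariant function. As $V/\Rad$ has rank at least two, the vectors which fail to be admissible at some prime $p>m$ have upper density $O(\sum_{p>m}p^{-2})$. This gives $\overline{1_\cA}=1_{\widehat\cA}$.

For $n\leq4$, the criteria of \cite[Sections 6 and 7]{D} say that $\cA$ and $\cB$ agree on $\cD$. So $\kappa_n=1$. For $n\geq5$, the vector $a=(1,2,1,0,\dots,0)$ is admissible and has $\nu(a)=3$. By Lemma \ref{twist} for $j=4,\dots,d$, the same holds for $(1,2,1,4,8,\dots,2^{d-2})$. By Lemma \ref{orbit}, the set $\cA\setminus\cB$ has positive density, and so $\kappa_n<1$.
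\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let each $f_i$ be one of $1_\cB$, $1_\cA-1_\cB$ and $1-1_\cA$. For $U\subseteq\cD^+$, Theorem \ref{chowla} and Proposition \ref{kappa} give the convergence in law
\begin{equation}\label{law}
\big(1_\cA(x+h_i),\,1_\cB(x+h_i)\big)_i\ \longrightarrow\ \big(1_{\widehat\cA}(z+h_i),\ \xi_i\,1_{\widehat\cA}(z+h_i)\big)_i .
\end{equation}
Here $x$ is uniform in $V\cap NU$, the vector $z$ is Haar distributed, and the $\xi_i$ are Bernoulli variables of mean $\kappa_n$, independent of $z$ and of each other.

By Lemma \ref{reduce}, a general region in $\cD$ is covered, up to arbitrarily small volume, by finitely many disjoint regions, each carried into $\cD^+$ by a product $B$ of the $\sigma_i^{\pm1}$ which preserves $\nu$ there. The map $B$ preserves $\cA$, $\widehat\cA$ and $\Rad$. So \eqref{law} holds for all regions. The probability that all the $z+h_i$ lie in $\widehat\cA$ is $\fS(h_1,\dots,h_k)$, which proves the theorem.
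\end{proof}

\begin{proof}[Proof of Corollary \ref{sarnak}]
Put $f=1_\cB-\kappa_n1_\cA$, and let $h$, $\eps$ and $H$ be as in the definition of a deterministic set. Up to $o(1)$, the mean of $f1_X$ equals the mean of
\[
\frac1H\sum_{j=1}^Hf(x+jh)\,1_X(x+jh).
\]
By \eqref{law}, in the limit and given $z$, the variables $f(x+jh)$ are independent, centred, and each confined to an interval of length $1$. For a fixed word $(w_j)\in\{0,1\}^H$, Hoeffding's inequality bounds the probability that $|\sum_jw_jf(x+jh)|>\sqrt\eps\,H$ by $2e^{-2\eps H}$. Summing over the $e^{\eps H}$ words, we see that the mean of $f1_X$ is eventually $O_U(\eps)+\sqrt\eps+2e^{-\eps H}$. Let $H\to\infty$ and then $\eps\to0$.

Finally, $|1_\cB-1_X|\geq1_\cB(1-1_X)+(1_\cA-1_\cB)1_X$. By the first part, the right side has the same asymptotic mean as $1_\cA\big(\kappa_n(1-1_X)+(1-\kappa_n)1_X\big)$. This is at least $\min(\kappa_n,1-\kappa_n)1_\cA$.
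\end{proof}

\section{Example: the first random case $(n=5)$}

\subsection{Two neighbours}

The vectors $(-8,1,1,2,4)$ and $(-8,1,2,1,4)$ are both admissible. The first is the $g$-vector of a band brick, which corresponds to the perfectly clustering word $25453545$. The second has three summands, corresponding to the circular words $(2545)$, $(35)$ and $(35)$.

\subsection{Densities}

Ten of the sixteen classes in $V/2V$ are admissible at $2$. So admissible vectors have density
\[
\fS(0)=\frac{10}{16}\prod_{p\text{ odd}}(1-p^{-4})=\frac{2}{3\zeta(4)}.
\]
Our proof does not compute $\kappa_n$, but it can be read from \cite{DGZZ}. The multiples of band brick $g$-vectors correspond to exchanges with a single band of periodic orbits. Their density is the share of one-cylinder surfaces in the volume of the stratum $\mathcal H(2)$, which is $4/9$. Thus $\cB$ has density $4/(9\zeta(4))$, and $\kappa_5=2/3$.

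\subsection{Twin bricks}

Let $h=(0,0,1,-1,0)$ be the difference of the two vectors above. There are six classes $z\in V/2V$ for which $z$ and $z+h$ are both admissible at $2$. So the pairs $x$, $x+h$ of admissible vectors have density
\[
\fS(0,h)=\frac38\prod_{p\text{ odd}}(1-2p^{-4}).
\]
By Theorem \ref{main}, both vectors are bricks for $4/9$ of these pairs, exactly one is a brick for another $4/9$, and neither is a brick for the remaining $1/9$.

\end{document}
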